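\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Asl}{\operatorname{Asl}}
\newcommand{\nn}{{(n)}}

\begin{document}
\title[Critical time scales and diverging depth]{Aging in the GREM-like trap model at critical time scales and with a diverging number of levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the GREM-like trap model on a tree with $L$ levels. For fixed $L$ we find the limit of the two-time correlation function for arbitrary diverging time scales and branch sizes. This includes the critical and intermediate time scales left open by Gayrard and G\"un. We then let $L$ diverge together with the branch size $n$, at an arbitrary speed, and find the limit on every polynomial time scale. The known formula for the iterated limit, $n\to\infty$ and then $L\to\infty$, remains valid on all these scales if and only if $L=o(\log n/\log\log n)$. At this threshold a macroscopic band of frozen levels appears, and beyond it the correlation function tends to one. The clock processes of the aging levels converge jointly to the flow of subordinators of Neveu's continuous state branching process.
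\end{abstract}
\maketitle

\section{Introduction}

A system ages when the time it needs to forget its present state grows with the time elapsed since it was prepared. Bouchaud \cite{Bou92} explained this behavior in spin glasses by a walk among traps with heavy tailed depths. To account for the hierarchical organization of the low energy states, Bouchaud and Dean \cite{BD95}, and then Sasaki and Nemoto \cite{SN00}, placed the traps on a tree. The model of \cite{SN00} is known as the GREM-like trap model.

Aging in this model was proved by Gayrard and G\"un \cite{GG}. On the $n$-ary tree with a fixed number $L$ of levels, and on time scales $n^\rho$ with $\rho$ outside a set of $L$ critical values, they showed that the two-time correlation function converges to a combination of arcsine laws. They then let $L\to\infty$ in the limiting formula, and expressed the result through Neveu's continuous state branching process (CSBP).

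This paper has two goals. The first is to remove the restrictions on the time scale and on the branch sizes when $L$ is fixed. The second is to let $L$ and $n$ diverge together. The joint limit turns out to differ from the iterated one as soon as $L$ is of order $\log n/\log\log n$.

\subsection{The GREM-like trap model}

Let $n_1,\dots,n_L$ be positive integers, $V_0=\{\emptyset\}$ and $V_k=\prod_{j\le k}\{1,\dots,n_j\}$. We view $V_k$ as the $k$-th level of a rooted tree with set of leaves $V_L$. We write $v|_j$ for the ancestor of $v$ in $V_j$, $\ch(v)$ for the set of children of $v$, and $w\succ v$ if $w$ is a strict descendant of $v$. The branch sizes $n_k$ depend on a parameter $n\to\infty$. The tree is \emph{regular} if $n_k=n$ for all $k$.

Let $\alpha_1,\dots,\alpha_L\in(0,1)$. The environment is a family of independent depths with
\[
\pp(\tau_v>t)=t^{-\alpha_k},\qquad t\ge1,\quad v\in V_k,\quad 1\le k\le L.
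\]
The environments for different $n$ are defined on one probability space, with any joint law.

Given the environment, the process $X$ starts from a uniformly chosen leaf. At a leaf $\mu$ it waits an exponential time of mean $\tau_\mu$. It then climbs towards the root, passing each ancestor $v\neq\emptyset$ with probability $1/\tau_v$ and stopping there otherwise. It always stops if it reaches the root. Finally it moves to a uniformly chosen leaf below the vertex where it stopped. This is the process of \cite{SN00,GG}, with $\tau=\lambda^{-1}$ in the notation of \cite{GG}. It is reversible for the weights $\prod_k\tau_{\mu|_k}$. We write $\Pp,\Ee$ for its law and expectation in a fixed environment.

A jump is a \emph{$k$-jump} if the climb stops at a level smaller than $k$. The $k$-th \emph{clock process} $S_k(i)$ is the time of the $i$-th $k$-jump, with $S_k(0)=0$. Fix a non-decreasing $q\in C^1[0,1]$ with $q(0)=0$ and $q(1)=1$. The correlation functions of \cite{GG} are
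\begin{align*}
\Pi_k(t,s)&=\Pp\big(X(t+r)|_k=X(t)|_k\text{ for all }r\in[0,s]\big),\\
C_L(t,s)&=\sum_{k=1}^L\big[q(k/L)-q((k-1)/L)\big]\Pi_k(t,s).
\end{align*}

\subsection{Convergence of the two-time correlation function}

Let $c_n\to\infty$ be a time scale. We begin with $L$ and $\alpha_1,\dots,\alpha_L$ fixed and $n_1,\dots,n_L\to\infty$. Set $a_n(L+1)=c_n$ and, for $k=L,\dots,1$,
\begin{equation}\label{scales}
\sigma_n(k)=a_n(k+1)\,n_k^{-1/\alpha_k},\qquad a_n(k)=n_k\big(\sigma_n(k)\vee\sigma_n(k)^{\alpha_k}\big).
\end{equation}
All the $a_n(k)$ diverge, because $a_n(k)\ge a_n(k+1)^{\alpha_k}$. We assume that
\begin{equation}\label{hyp}
\sigma_n(k)\to\sigma_k\in[0,\infty]\ \text{ for all }k,\qquad \alpha_{k-1}<\alpha_k\ \text{ whenever }k\ge2\text{ and }\sigma_k=\infty.
\end{equation}
The first condition always holds along subsequences. The second is weaker than the assumption $\alpha_1<\dots<\alpha_L$ of \cite{GG}. We call level $k$ \emph{critical} if $0<\sigma_k<\infty$.

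We say that a bounded function $F$ on $(0,\infty)^2$ has \emph{symbol} $Q$ if
\[
\int_0^\infty\!\!\int_0^\infty zy\,e^{-zt-ys}F(t,s)\,dt\,ds=\frac{zQ(z,y)-y}{z-y},\qquad z,y>0,\ z\ne y.
\]
A bounded continuous function is determined by its symbol. For $\alpha\in(0,1)$ let\footnote{In the integral displayed in the January 2015 version of \cite{GG}, the two exponents are interchanged. The arcsine law of an $\alpha$-stable subordinator is the one written here.}
\[
\Asl_\alpha(p)=\frac{\sin\pi\alpha}{\pi}\int_0^p x^{\alpha-1}(1-x)^{-\alpha}dx,\qquad 0\le p<1,
\]
and let $\Asl_1=0$. The function $\Asl_\alpha(t/(t+s))$ has symbol $(y/z)^\alpha$, see Remark \ref{remasl}.

The limiting symbols are built from the leaves to the root. Put
\[
h(x)=\frac{x}{1+x},\qquad \cc_\alpha=\int_0^\infty h(x)\,\alpha x^{-1-\alpha}dx=\frac{\pi\alpha}{\sin\pi\alpha}.
\]
Let $h_j(x)=(\sigma_j\vee\sigma_j^{\alpha_j})h(x/\sigma_j)$ if level $j$ is critical, and $h_j(x)=x$ if $\sigma_j=\infty$. Starting from $\Psi_{L+1}(z)=z$, define random functions $\Psi_j$ and $Q_{j,k}$, $j\le k\le L$, as follows. In all cases $Q_{j,j}(z,y)=\Psi_j(y)/\Psi_j(z)$. If $\sigma_j=0$, set, for $k>j$,
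\begin{equation}\label{rec0}
\Psi_j(z)=\cc_{\alpha_j}\E\big[\Psi_{j+1}(z)^{\alpha_j}\big],\qquad
Q_{j,k}(z,y)=\frac{\E[\Psi_{j+1}(z)^{\alpha_j}Q_{j+1,k}(z,y)]}{\E[\Psi_{j+1}(z)^{\alpha_j}]}.
\end{equation}
If $\sigma_j>0$, take a Poisson process $(\gamma_i)$ of intensity $\alpha_jx^{-1-\alpha_j}dx$ on $(0,\infty)$. Mark its points with independent copies $(\Psi^i_{j+1},(Q^i_{j+1,k})_k)$ of the family already built, and set, for $k>j$,
\begin{equation}\label{rec1}
\Psi_j(z)=\sum_i h_j\big(\gamma_i\Psi^i_{j+1}(z)\big),\qquad
Q_{j,k}(z,y)=\sum_i\frac{h_j(\gamma_i\Psi^i_{j+1}(z))}{\Psi_j(z)}\,Q^i_{j+1,k}(z,y).
\end{equation}
The proof will show that these quantities are finite and positive.

\begin{theorem}\label{thmfix}
Let $L$ be fixed and assume \eqref{hyp}. Then
\[
\big(\Pi_k(tc_n,sc_n):t,s>0\big)_{k\le L}\longrightarrow (F_k)_{k\le L}
\]
in $\pp$-distribution, for the topology of locally uniform convergence, where $F_k$ is the continuous function with symbol $Q_{1,k}$. If $\sigma_1=0$, the limit is deterministic. If $\sigma_n(1)^{\alpha_1}\log n\to0$, the convergence holds $\pp$-almost surely.
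\end{theorem}

The limit of $C_L$ is the corresponding linear combination of the $F_k$. Any number of levels may be critical, in any positions. The following cases are more explicit. Let $d_k=1+\sum_{i=k}^L(1/\alpha_i-1)$ and $\alpha_{L+1}=1$.

\begin{corollary}\label{cor}
\textup{(i)} If no level is critical, then $F_k(t,s)=\Asl_{\bar\alpha_k}(t/(t+s))$, where $\bar\alpha_k$ is the product of the $\alpha_j$ with $j\ge k$ and $\sigma_j=0$.

\textup{(ii)} On the regular tree $\sigma_k=\lim c_nn^{-d_k}$, and the convergence is almost sure whenever $c_n=o\big(n^{d_1}(\log n)^{-1/\alpha_1}\big)$.

\textup{(iii)} On the regular tree with $\alpha_1<\dots<\alpha_L$, let $c_n=n^{d_l}$. Let $\Phi(z)=\sum_ih(z\xi_i)$, where $(\xi_i)$ is a Poisson process of intensity $D\alpha_lx^{-1-\alpha_l}dx$ and
\[
D=\frac1{\Gamma(1-\alpha_l)}\prod_{i=l}^L\Gamma\Big(1-\frac{\alpha_i}{\alpha_{i+1}}\Big)^{\alpha_l/\alpha_i}.
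\]
Then $F_k=0$ for $k>l$. If $l=1$, the symbol of $F_1$ is distributed as $\Phi(y)/\Phi(z)$. If $l\ge2$, the convergence is almost sure and, with $\beta=\alpha_{l-1}$, the symbol of $F_k$ is
\[
\frac{\E[\Phi(z)^{\beta-1}\Phi(y)]}{\E[\Phi(z)^\beta]}\quad\text{for }k=l,\qquad
\left(\frac{\E[\Phi(y)^\beta]}{\E[\Phi(z)^\beta]}\right)^{\prod_{i=k}^{l-2}\alpha_i}\quad\text{for }k<l.
\]
\end{corollary}

\begin{remark}
Parts (i) and (ii) with $c_n=n^\rho$ give Theorem 1.1 of \cite{GG}. In part (iii) with $l\ge2$ and $k\le l$, the value $F_k(t,\theta t)$ depends on $t$. Indeed, apply (i) to $t_nn^{d_l}$ with $t_n$ tending slowly to $0$ or to $\infty$. This shows that $F_k(t,\theta t)$ passes from the arcsine law of index $\prod_{i=k}^l\alpha_i$, as $t\to0$, to that of index $\prod_{i=k}^{l-1}\alpha_i$, as $t\to\infty$.
\end{remark}

We now take the regular tree with $L=L_n\to\infty$. Let $R\in C^1[0,1]$ be strictly increasing with $R(0)=0$, and assume that
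\begin{equation}\label{joint}
\alpha_k=e^{-(R(k/L)-R((k-1)/L))},\quad \frac{\log c_n}{\log n}\to\rho\in(0,\infty),\quad \frac{L\log\log n}{\log n}\to b\in[0,\infty].
\end{equation}
This parametrization of the exponents is that of \cite{GG}, except that $R$ need not be concave, so the $\alpha_k$ need not be ordered. For $b<\infty$ let $u$ be the solution on $[0,1]$ of
\begin{equation}\label{ode}
u'(x)=b+R'(x)\big(u^+(x)\wedge1\big),\qquad u(1)=\rho,
\end{equation}
where $u^+=u\vee0$. It is strictly increasing, and positive if $b=0$. With $\sup\emptyset=0$, set
\[
r_*=\sup\{x:u(x)<0\},\qquad r^*=\sup\{x:u(x)<1\},\qquad \alpha(x)=e^{-(R(r^*)-R(x))}.
\]
If $\rho<1+b+R(1)$ then $r_*<r^*$. Otherwise $r_*=r^*=0$.

\begin{theorem}\label{thmjoint}
Assume \eqref{joint} with $L\to\infty$.

\textup{(i)} If $b<\infty$ and $\rho<1+b+R(1)$, then $\pp$-almost surely, for all $\theta>0$,
\begin{equation}\label{main}
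\lim_{n\to\infty}C_L(c_n,\theta c_n)=q(r_*)+\int_{r_*}^{r^*}q'(x)\Asl_{\alpha(x)}\Big(\frac1{1+\theta}\Big)dx .
\end{equation}
More precisely, if $k/L\to x$, then $\Pi_k(c_n,\theta c_n)$ tends to $1$ for $x<r_*$, to $\Asl_{\alpha(x)}(1/(1+\theta))$ for $r_*<x<r^*$, and to $0$ for $x\ge r^*$.

\textup{(ii)} If $b<\infty$ and $\rho\ge1+b+R(1)$, then $C_L(c_n,\theta c_n)\to0$ in $\pp$-probability for all $\theta>0$.

\textup{(iii)} If $b=\infty$, then $\pp$-almost surely $C_L(c_n,\theta c_n)\to1$ for all $\theta>0$.
\end{theorem}

\begin{remark}
For $b=0$ we have $r_*=0$, and \eqref{main} is the iterated limit of Corollary 1.2 in \cite{GG}. For $0<b<\infty$ and $\rho<b\wedge1$ we have $r^*=1$ and $r_*\ge1-\rho/b>0$. A positive fraction of the levels is then frozen, and \eqref{main} is strictly larger than the iterated limit if $q'>0$. For such $q$, the joint and iterated limits therefore agree for all $\rho$ if and only if $L=o(\log n/\log\log n)$.
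\end{remark}

We now compare these results with earlier work. For $L=1$ the critical time scale is treated in \cite{BF05,FM08,Gay10}. Fontes, Gava and Gayrard \cite{FGG14} consider the fine tuned case, in which all levels are critical, and prove convergence of the whole process to a $K$-process on a tree. The critical scales of the regular tree, and more generally the coexistence of critical and aging levels, are raised as open problems in \cite[Section 1.2]{GG}. Theorem \ref{thmfix} solves them for the correlation functions. Fontes and Peixoto \cite{FP14} let the depth of the $K$-process diverge after the volume. They note that this yields a joint limit at some unspecified speed, in a regime close to equilibrium. Dynamics of the two-level GREM at extreme time scales are studied in \cite{FG19,FFZ20}, and the small time aging limits of \cite{FG19} display the same products of exponents as Corollary \ref{cor}(i). Fontes and Hern\'andez \cite{FH25} obtain ergodic and aging scaling limits for the different model of \cite{BD95}. We know of no earlier result that determines how fast $L$ may grow with $n$. We do not prove convergence of the trajectories of $X$, and when $L\to\infty$ we only consider polynomial time scales.

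\subsection{Convergence of the clock processes}

Bertoin and Le Gall \cite{BL00} represent Neveu's CSBP by a flow $(Z_{r,r'})_{0\le r\le r'}$ with the following properties. Each $Z_{r,r'}$ is a subordinator with Laplace exponent $\kappa^{\exp(r-r')}$, the subordinators attached to successive intervals are independent, and $Z_{r,r''}=Z_{r',r''}\circ Z_{r,r'}$. Set
\[
S_k^\nn(t)=S_k(\lfloor ta_n(k)\rfloor)/c_n,\qquad t\ge0.
\]
The next theorem extends Theorem 1.4 of \cite{GG} to the critical scales and to the joint limit. The arrow $\Rightarrow$ denotes weak convergence under $\Pp$ for the product $J_1$ topology.

\begin{theorem}\label{thmclock}
\textup{(i)} In the setting of Corollary \ref{cor}\textup{(iii)} with $l\ge2$, let $Y_1,\dots,Y_{l-1}$ be independent subordinators, with Laplace exponents $\cc_{\alpha_k}\kappa^{\alpha_k}$ for $k\le l-2$ and $\cc_\beta\E[\Phi(\kappa)^\beta]$ for $k=l-1$. Then, $\pp$-almost surely,
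\[
\big(S_k^\nn\big)_{k<l}\Rightarrow\big(Y_{l-1}\circ\dots\circ Y_k\big)_{k<l}.
\]

\textup{(ii)} In the setting of Theorem \ref{thmjoint}\textup{(i)}, there are deterministic scales $a_n(k)=n^{u^+(k/L)+o(1)}$ such that, $\pp$-almost surely, for all $r_*<x_1<\dots<x_p<r^*$,
\[
\big(S^\nn_{\lfloor x_iL\rfloor}\big)_{i\le p}\Rightarrow\big(Z_{R(x_i),R(r^*)}\big)_{i\le p}.
\]
\end{theorem}

Our proofs start from an exact recursion for Laplace transforms. The recursion goes back to Sasaki and Nemoto \cite{SN00}, who analyzed it for infinite branch sizes, and its analogue for $K$-processes appears in \cite{FP14}. Our work is to control its random solution on a finite tree. The main difficulty is to show that a diverging number of non-aging levels does not alter the aging exponent. This is done in Lemma \ref{key}.

Section \ref{sec2} analyzes the recursion and proves Theorem \ref{thmclock}. Section \ref{sec3} inverts the Laplace transforms and proves Theorems \ref{thmfix} and \ref{thmjoint} and Corollary \ref{cor}.

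\section{Convergence of the clock processes}\label{sec2}

We use the Chernoff bounds in the following form. If $\xi$ is a sum of independent $[0,1]$-valued variables, $0<\eta\le1$ and $t\ge2\E\xi$, then
\begin{equation}\label{chernoff}
\pp(|\xi-\E\xi|\ge\eta\E\xi)\le2e^{-\eta^2\E\xi/3},\qquad \pp(\xi\ge t)\le e^{-t/6}.
\end{equation}

\subsection{Description of the clock processes through a recursion on the tree}

The $k$-jumps cut the time axis into \emph{$k$-sojourns}. During each of them $X|_k$ stays at one vertex of $V_k$. For $1\le k<L$, a sojourn at $v\in V_k$ consists of a geometric number, of mean $\tau_v$, of independent sojourns at independent uniformly chosen children of $v$. The same holds at the root, with infinitely many sojourns. Let $T_w$ have the law of the duration of a sojourn at $w$.

For $z>0$ put $\psi_\mu(z)=h(z)$ at the leaves, and define recursively
\begin{equation}\label{recursion}
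H_w=\frac{\tau_w\psi_w}{1+(\tau_w-1)\psi_w},\qquad \psi_v=\frac1{n_k}\sum_{w\in\ch(v)}H_w\quad(v\in V_{k-1}).
\end{equation}
Equivalently, $H_w=h(\tau_w\phi_w)$ with $\phi_w=\psi_w/(1-\psi_w)$. At a leaf $\phi_\mu(z)=z$. Note that $\psi_w$ is independent of $\tau_w$, and that
\begin{equation}\label{ineq}
h(z)\le\psi_w\le H_w\le1\wedge\tau_w\psi_w,\qquad 1\le\frac{H_w}{h(\tau_w\psi_w)}=1+\frac{H_w}{\tau_w}\le1+\frac1{\tau_w}.
\end{equation}
For $v\in V_{k-1}$ and $w\in\ch(v)$ set
\[
p_z(w)=\frac{H_w(z)}{n_k\psi_v(z)},\qquad \pi_z(w)=\prod_{j=1}^kp_z(w|_j),\qquad\pi_z(\emptyset)=1.
\]
Thus $\pi_z$ is a probability on each level. Finally let
\[
Q_{v,k}(z,y)=\frac{\psi_v(y)}{\psi_v(z)}\quad\text{if }v\in V_{k-1},\qquad Q_{v,k}(z,y)=\sum_{w\in\ch(v)}p_z(w)Q_{w,k}(z,y)
\]
if the level of $v$ is smaller than $k-1$.

Let $\Pi_k^\circ(t,s)$ be the probability that there is no $k$-jump in $(t,t+s]$. Every $k$-jump resamples the $k$-th coordinate uniformly, so
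\begin{equation}\label{circ}
0\le\Pi_k-\Pi_k^\circ\le1/n_k.
\end{equation}
Let $\G_k$ be the $\sigma$-field generated by the locations of the successive $j$-sojourns, $j<k$, and the numbers of $(j+1)$-sojourns they contain.

\begin{lemma}\label{exact}
The following hold in every environment.

\textup{(i)} $\Ee e^{-zT_w}=1-H_w(z)$. Given $\G_k$, the increments of $S_k$ are independent, and each has Laplace transform $1-\psi_v$ for some $\G_k$-measurable $v\in V_{k-1}$.

\textup{(ii)} $\int_0^\infty ze^{-zt}\Pp(X(t)|_k=w)\,dt=\pi_z(w)$ for $w\in V_k$.

\textup{(iii)} $\Pi_k^\circ$ has symbol $Q_{\emptyset,k}$.
\end{lemma}

\begin{proof}
The formula in (i) is clear at the leaves. The generating function of a geometric variable of mean $\tau$, evaluated at $1-\psi$, equals $(1-\psi)/(1+(\tau-1)\psi)$. So (i) follows by induction from the description of the sojourns.

Let $U_w$ be the mean measure of the starting times of the sojourns at $w$, and $\hat U_w$ its Laplace transform at $z$. For $w\in V_1$ we have $\hat U_w=n_1^{-1}\sum_{i\ge0}(1-\psi_\emptyset)^i=1/(n_1\psi_\emptyset)$. For $w\in V_k$ with parent $v\ne\emptyset$,
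\[
\hat U_w=\frac{\hat U_v}{n_k}\sum_{i\ge0}(1-\tau_v^{-1})^i(1-\psi_v)^i=\frac{\hat U_vH_v}{n_k\psi_v}.
\]
Hence $\hat U_w=\pi_z(w)/H_w(z)$. Since $\Pp(X(t)|_k=w)=\int_{[0,t]}U_w(dr)\Pp(T_w>t-r)$, this gives (ii). Similarly,
\begin{equation}\label{renewal}
\Pi_k^\circ(t,s)=\sum_{w\in V_k}\int_{[0,t]}U_w(dr)\,\Pp(T_w>t+s-r).
\end{equation}
Integrating against $zye^{-zt-ys}\,dt\,ds$ gives
\[
\sum_{w\in V_k}\frac{\pi_z(w)}{H_w(z)}\,\frac{zH_w(y)-yH_w(z)}{z-y}
=\frac1{z-y}\Big(z\sum_{v\in V_{k-1}}\pi_z(v)\frac{\psi_v(y)}{\psi_v(z)}-y\Big),
\]
which is (iii).
\end{proof}

By (i), $\psi_v$ is increasing and concave and vanishes at $0$. Therefore $Q_{v,k}(z,y)$ lies between $1$ and $y/z$.

\begin{remark}\label{remasl}
We have $\Asl_\alpha(\frac t{t+s})=\int_0^t\frac{r^{\alpha-1}}{\Gamma(\alpha)}\frac{(t+s-r)^{-\alpha}}{\Gamma(1-\alpha)}dr$. This has the form \eqref{renewal}, with one term, $\hat U=z^{-\alpha}$ and $H(z)=z^\alpha$. The same integration shows that its symbol is $(y/z)^\alpha$.
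\end{remark}

\subsection{Convergence of the recursion for a fixed number of levels}

\begin{proposition}\label{propfix}
Assume \eqref{hyp} and let $v\in V_{j-1}$. Then
\[
\big(a_n(j)\psi_v(z/c_n),\ Q_{v,k}(z/c_n,y/c_n)\big)_{z,y>0,\,k\ge j}\longrightarrow\big(\Psi_j(z),\ Q_{j,k}(z,y)\big)_{z,y>0,\,k\ge j}
\]
in the sense of finite dimensional distributions. If $\sigma_j=0$, then for each of these variables and each $\eta>0$ there is $c>0$ such that, for large $n$, the variable is within $\eta$ of its limit with probability at least $1-\exp(-c\sigma_n(j)^{-\alpha_j})$.
\end{proposition}

\begin{proof}
We use backward induction on $j$. We add to the claim that, for $j\ge2$ and each $z$, some moment of $a_n(j)\psi_v(z/c_n)$ of order larger than $\alpha_{j-1}$ is bounded in $n$. The case $j=L+1$ holds because $c_nh(z/c_n)\to z$.

Assume the claim for $j+1$. Write $\alpha=\alpha_j$, $N=n_j$, $a=a_n(j+1)$ and $s_n=\sigma_n(j)$. Fix finitely many pairs $(z_r,y_r)$, repetitions being allowed. For $w\in\ch(v)$ let $\zeta_{w,r}=a\psi_w(z_r/c_n)$. Depending on $r$, let $\Theta_{w,r}$ be either $1$ or $Q_{w,k}(z_r/c_n,y_r/c_n)$ for some $k>j$. The $\Theta_{w,r}$ lie in a fixed interval $[1/B,B]$. Each variable in the proposition is either one of the sums
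\[
\Sigma_r=(s_n\vee s_n^\alpha)\sum_{w\in\ch(v)}H_w(z_r/c_n)\,\Theta_{w,r}
\]
or a ratio of two of them. By \eqref{ineq}, $H_w(z_r/c_n)=\chi_r\,h(\tau_w\zeta_{w,r}/a)$ with $1\le\chi_r\le1+1/\tau_w$.

The vectors $(\zeta_w,\Theta_w)$ are i.i.d.\ and independent of $(\tau_w)_{w\in\ch(v)}$. By the induction hypothesis they converge in law, and $|\zeta_w|^\alpha$ is uniformly integrable. When computing expectations that involve one such vector $(\zeta,\Theta)$, we may assume by Skorohod's representation that it converges almost surely.

The substitution $\tau=ax$ gives
\begin{equation}\label{mean}
\E\Sigma_r=(s_n^{1-\alpha}\vee1)\,\E\int_{1/a}^\infty\chi_r\,h(x\zeta_r)\,\Theta_r\,\alpha x^{-1-\alpha}dx.
\end{equation}
The integral is at most $2B\cc_\alpha\zeta_r^\alpha$, and $\chi_r\to1$ for fixed $x$. In particular $\E\Sigma_r$ is bounded if $\sigma_j<\infty$, which gives the moment claim in that case.

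Suppose that $\sigma_j=0$. By dominated convergence and uniform integrability, \eqref{mean} converges to $\cc_\alpha\lim\E[\zeta_r^\alpha\Theta_r]\in(0,\infty)$. For large $n$, $\Sigma_r$ is a sum of independent terms in $[0,Bs_n^\alpha]$. So \eqref{chernoff} gives the convergence to \eqref{rec0}, with the stated probability bound.

Suppose that $\sigma_j>0$, and let $\lambda_r\ge0$. Then $\E\exp(-\sum_r\lambda_r\Sigma_r)=(1-J_n/N)^N$, where, after the substitution $\tau=N^{1/\alpha}x$,
\[
J_n=\E\int_{N^{-1/\alpha}}^\infty\Big(1-\exp\Big\{-\sum_r\lambda_r\chi_r(s_n\vee s_n^\alpha)h(x\zeta_r/s_n)\Theta_r\Big\}\Big)\alpha x^{-1-\alpha}dx.
\]
We have $(s_n\vee s_n^\alpha)h(x/s_n)\to h_j(x)$ locally uniformly, and the left side is at most $Cx$. So the bracket is at most $1\wedge C|\lambda||\zeta|x$, and the integral is at most $C'|\lambda|^\alpha|\zeta|^\alpha$. We may thus pass to the limit as before. By Campbell's formula, $e^{-\lim J_n}$ is the joint Laplace transform of the Poisson sums that appear in \eqref{rec1}. They are positive, and they are finite because $J_n\le C''|\lambda|^\alpha$. This last bound also gives $\pp(\Sigma_r>t)\le2\E[1-e^{-\Sigma_r/t}]\le2C''t^{-\alpha}$. So all moments of order smaller than $\alpha_j$ are bounded. By \eqref{hyp}, this gives the moment claim when $\sigma_j=\infty$.
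\end{proof}

We record what the recursion gives on the regular tree. There $\sigma_n(L)=c_nn^{-d_L}$ and $\sigma_n(k)=n^{1-1/\alpha_k}(\sigma_n(k+1)\vee\sigma_n(k+1)^{\alpha_{k+1}})$ for $k<L$. By induction,
\begin{equation}\label{regular}
\sigma_n(k)=c_nn^{-d_k}\ \text{ if }k=L\text{ or }c_n>n^{d_{k+1}},\qquad\sigma_n(k)\le n^{1-1/\alpha_k}\ \text{ otherwise}.
\end{equation}
Let $c_n=n^{d_l}$ and $\alpha_1<\dots<\alpha_L$. Then $\sigma_k$ equals $\infty$, $1$ or $0$ according as $k>l$, $k=l$ or $k<l$. For $k>l$ we get $\Psi_k(z)=W_kz$, where $W_{L+1}=1$ and $W_k=\sum_i\gamma_iW^i_{k+1}$. The points $\gamma_iW^i_{k+1}$ form a Poisson process of intensity $\E[W_{k+1}^{\alpha_k}]\alpha_kx^{-1-\alpha_k}dx$. Hence
\[
\E e^{-\lambda W_k}=\exp\big(-\Gamma(1-\alpha_k)\E[W_{k+1}^{\alpha_k}]\lambda^{\alpha_k}\big).
\]
For $0<\beta<\alpha\le1$, a variable with Laplace transform $e^{-c\lambda^\alpha}$ has $\beta$-th moment $c^{\beta/\alpha}\Gamma(1-\beta/\alpha)/\Gamma(1-\beta)$. By induction, $\E[W_{l+1}^{\alpha_l}]=D$. Therefore
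\begin{equation}\label{critical}
\Psi_l\overset{d}{=}\Phi,\qquad\Psi_{l-1}=\cc_{\alpha_{l-1}}\E[\Phi^{\alpha_{l-1}}]\ \text{ if }l\ge2,\qquad\Psi_k=\cc_{\alpha_k}\Psi_{k+1}^{\alpha_k}\ \text{ for }k\le l-2.
\end{equation}

\subsection{Convergence of the recursion for a diverging number of levels}

In this subsection we assume \eqref{joint}, and $b<\infty$ unless stated otherwise. Put $\ell=\log n$, $\epsilon_k=1-\alpha_k$ and
\[
m_k(z)=\E\psi_v(z),\qquad v\in V_k.
\]
All estimates are for $n$ large, and all error terms are deterministic and uniform in the level. We have
\begin{equation}\label{orders}
L=o(\ell),\quad \frac{\log\ell}\ell=\frac{b+o(1)}L,\quad\epsilon_k=\frac{R'(k/L)+o(1)}L,\quad\alpha_k-\alpha_{k-1}=o(1/L).
\end{equation}
We call a sequence $z=z_n$ \emph{admissible} if $z=n^{-\rho+o(1)}$. Then $\psi_v(z)\ge n^{-2\rho}$ for all $v$, by \eqref{ineq}.

\begin{proposition}\label{propjoint}
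The following holds $\pp$-almost surely. If $k/L\to x\in(r_*,r^*)$ and $\kappa>0$, then
\[
\max_{v\in V_k}\Big|\frac{\psi_v(\kappa/c_n)}{m_k(1/c_n)}-\kappa^{\alpha(x)}\Big|\longrightarrow0.
\]
\end{proposition}

The proof uses two lemmas. The first gives the size of $m_k$. Call $v\in V_{k-1}$ \emph{typical} if
\[
\#\{w\in\ch(v):\tau_w>t\}\ge\tfrac14nt^{-\alpha_k}\qquad\text{for all }1\le t\le n/\ell^3.
\]
For this it suffices that the count be at least half its mean whenever $t$ is a power of $2$ in $[1,2n/\ell^3]$. These means are at least $\ell^3/2$. By \eqref{chernoff}, for any value of $b$,
\begin{equation}\label{typical}
\pp(v\text{ is not typical})\le e^{-\ell^3/25}.
\end{equation}
Let $\Omega_n$ be the event that all vertices other than the leaves are typical. When $b<\infty$ there are at most $n^L\le e^{\ell^2}$ of them, so $\sum_n\pp(\Omega_n^c)<\infty$.

\begin{lemma}\label{size}
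Let $z$ be admissible. Uniformly in $0\le k\le L$ we have $m_k(z)=n^{-u^+(k/L)+o(1)}$ and, on $\Omega_n$, $\min_{v\in V_k}\psi_v(z)\ge n^{-u^+(k/L)-o(1)}$.
\end{lemma}

Lemma \ref{size} is too coarse to detect the effect of multiplying $z$ by a constant. For that we need the logarithmic derivative. Set
\[
\Delta_v=1-z\psi_v'(z)/\psi_v(z)\in[0,1].
\]

\begin{lemma}\label{key}
Let $z$ be admissible, $k<L$ and $v\in V_k$, where $k/L\to x\le r^*$ and $u(x)>0$. Then, for $\iota\in\{0,1\}$,
\[
\E[\psi_v^\iota\Delta_v]\le\big(R(r^*)-R(x)+o(1)\big)\E[\psi_v^\iota].
\]
\end{lemma}

We also use the functions
\[
f_j(s)=\E h(\tau_ws)=\alpha_js^{\alpha_j}\int_s^\infty h(t)t^{-1-\alpha_j}dt,\qquad w\in V_j,
\]
for which $m_{j-1}=\E f_j(\phi_w)$. They are increasing and concave, and vanish at $0$. Differentiating both expressions, and using $th'(t)=h(t)-h(t)^2$, we get
\begin{equation}\label{fprime}
sf_j'(s)=\alpha_jf_j(s)-\alpha_jh(s),\qquad\E[h(\tau_ws)^2]=\epsilon_jf_j(s)+\alpha_jh(s).
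\end{equation}
Since $\pp(\tau_w>t)\ge1/t$ for $t\ge1$, we also have
\begin{equation}\label{flow}
f_j(s)\ge\int_1^\infty h(ts)\frac{dt}{t^2}=s\log(1+1/s)\ge h(s)\log\frac1{h(s)}.
\end{equation}

We first deduce the proposition from the two lemmas.

\begin{proof}[Proof of Proposition \ref{propjoint}]
Fix $\kappa>0$ and a compact interval $I\subset(r_*,r^*)$. On $I$ we have $0<u<1$. By Lemma \ref{size} there is $\delta>0$ such that $n^{-1+\delta}\le m_j(z)\le n^{-\delta}$ for $j/L\in I$ and $z\in\{1/c_n,\kappa/c_n\}$. For such $j$ and $z$, \eqref{chernoff} gives
\begin{equation}\label{conc}
\pp\big(|\psi_w/m_j-1|\ge1/\ell\big)\le2\exp\big(-n^\delta/(3\ell^2)\big),\qquad w\in V_j.
\end{equation}
This bound remains summable in $n$ after a union bound over all vertices. We apply the Borel--Cantelli lemma for rational $\kappa$ and for intervals with rational endpoints, and use monotonicity in $\kappa$. It then remains to prove the deterministic statement
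\[
\Lambda_k:=\log\frac{m_k(\kappa/c_n)}{m_k(1/c_n)}\longrightarrow\alpha(x)\log\kappa.
\]

Take $x_1\in(x,r^*)$, let $k_1=\lfloor x_1L\rfloor$, and let $I$ contain a neighborhood of $[x,x_1]$. Outside the event in \eqref{conc} we have $\phi_w=m_j(1+O(1/\ell))$. By concavity of $f_j$, it follows that $m_{j-1}=f_j(m_j)(1+O(1/\ell))$. By \eqref{fprime} and \eqref{flow}, $sf_j'(s)/f_j(s)=\alpha_j+O(1/\ell)$ for $s\le n^{-\delta}$. As $|\Lambda_j|\le|\log\kappa|$, we obtain
\[
\Lambda_{j-1}=\alpha_j\Lambda_j+O(1/\ell),\qquad k<j\le k_1.
\]
Since $L=o(\ell)$, this gives $\Lambda_k=e^{-(R(x_1)-R(x))}\Lambda_{k_1}+o(1)$.

Lemma \ref{key} with $\iota=1$ says that
\[
0\le1-zm_{k_1}'(z)/m_{k_1}(z)\le R(r^*)-R(x_1)+o(1).
\]
This holds for every admissible sequence, hence uniformly for $z$ between $1/c_n$ and $\kappa/c_n$. Integrating in $\log z$ gives $|\Lambda_{k_1}-\log\kappa|\le(R(r^*)-R(x_1)+o(1))|\log\kappa|$. We let $n\to\infty$ and then $x_1\uparrow r^*$.
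\end{proof}

\begin{proof}[Proof of Lemma \ref{size}]
Let $g_k(t)=t-\frac1L[b+R'(k/L)(t^+\wedge1)]$. This map is non-decreasing and $1$-Lipschitz, and $u((k-1)/L)=g_k(u(k/L))+o(1/L)$ by \eqref{ode}. Summing the errors gives the following comparison. If $e_L=\rho+o(1)$ and $e_{k-1}\ge g_k(e_k)-o(1/L)$ for $k_0<k\le L$, then $e_k\ge u(k/L)-o(1)$ for $k_0\le k\le L$. The analogous statement holds for upper bounds.

\emph{Upper bound.} We use fractional moments, as is classical for multiplicative cascades \cite{KP76}. Let $\beta_k=\alpha_k(1-1/\ell)$, so that $\E\tau_w^{\beta_k}=\ell$ for $w\in V_k$. Define $e_k\ge0$ by $\E\psi_w^{\beta_k}=n^{-e_k}$. Then $e_L=\rho+o(1)$, and \eqref{ineq} gives
\begin{equation}\label{mup}
m_{k-1}=\E H_w\le\E H_w^{\beta_k}\le\ell n^{-e_k}.
\end{equation}
For $v\in V_{k-1}$, subadditivity of $t^{\beta_k}$ and Jensen's inequality give
\[
\E\psi_v^{\beta_k}\le\min\big\{n^{1-\beta_k}\ell n^{-e_k},(\ell n^{-e_k})^{\beta_k}\big\}\le\ell\,n^{-e_k+(1-\beta_k)(e_k\wedge1)}.
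\]
Since $n^{-2\rho}\le\psi_v\le1$, replacing $\beta_k$ by $\beta_{k-1}$ on the left costs a factor at most $n^{2\rho|\beta_k-\beta_{k-1}|}=n^{o(1/L)}$. By \eqref{orders}, $e_{k-1}\ge g_k(e_k)-o(1/L)$ for $k\ge2$. Hence $e_k\ge u(k/L)-o(1)$. The upper bound follows from \eqref{mup}, $m_L=h(z)$ and $m_k\le1$.

\emph{Lower bound.} Put $K=\ell/(\log\ell)^2$. Let $v\in V_{k-1}$ be typical, and suppose that $\psi_w\ge s$ for all its children, where $s\le e^{-K}$. Let $t_0=\min(1/s,n/\ell^3)\ge e^K$. Then $H_w\ge h(\tau_ws)\ge\frac s2(\tau_w\wedge t_0)$, so that
\begin{equation}\label{growth}
\psi_v\ge\frac s8\int_{t_0e^{-K}}^{t_0}t^{-\alpha_k}dt\ge\frac{sK}8\big(t_0e^{-K}\big)^{\epsilon_k}\ge\frac{sK}8.
\end{equation}
This inequality does not use $b<\infty$.

Now work on $\Omega_n$, and define $e_k$ instead by $\min_{w\in V_k}\psi_w=n^{-e_k}$. We have $\log(K/8)\sim\log\ell$ and $K=o(\ell)$. So \eqref{growth} and \eqref{orders} give $e_{k-1}\le g_k(e_k)+o(1/L)$ as long as $e_k\ge K/\ell$. Also $e_{k-1}\le e_k$ always, by \eqref{ineq}, so once $e_k$ falls below $K/\ell=o(1)$ it stays there. Thus $e_k\le u^+(k/L)+o(1)$ for all $k$. As $\pp(\Omega_n)\to1$, the lower bound on $m_k$ follows.
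\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We bound $\E[\psi_v^\iota\Delta_v]$ by a sum with one term for each level $j>k$. We then show that the relative contribution of level $j$ is at most $\epsilon_j+o(1/L)$, and only $o(1/L)$ if $j/L$ stays away from $[0,r^*]$.

If $r^*<1$, fix $x'\in(r^*,1)$, so that $u(x')>1$. If $r^*=1$, put $x'=1$. By Lemma \ref{size} there is $\delta\in(0,1/2)$ such that
\begin{equation}\label{small}
m_j\le\tfrac12n^{-\delta}\quad(j\ge k),\qquad m_{j-1}\le n^{-1-\delta}\quad(x'L<j\le L).
\end{equation}
By \eqref{chernoff}, or trivially at the leaves,
\begin{equation}\label{ceiling}
\pp(\psi_w>n^{-\delta})\le e^{-\sqrt n/6},\qquad w\in V_j,\ j\ge k.
\end{equation}

\emph{Step 1: decomposition over the levels.} From $H_w=h(\tau_w\phi_w)$ we get $zH_w'/H_w=(1-H_w)z\phi_w'/\phi_w$. The factor $z\phi_w'/\phi_w$ equals $1$ at a leaf, and is at least $1-\Delta_w$ elsewhere. Hence
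\[
\Delta_v\le\sum_{w\in\ch(v)}p_z(w)\big(H_w+\Delta_w\mathbf 1\{w\notin V_L\}\big).
\]
Put $\omega(w)=\psi_v^\iota\,\pi_z(w)/\pi_z(v)\le1$ for $w\succ v$, and $\mathcal N=\E\psi_v^\iota\ge n^{-2\rho}$. Iterating the last inequality gives
\begin{equation}\label{levels}
\E[\psi_v^\iota\Delta_v]\le\sum_{j=k+1}^LI_j,\qquad I_j=\sum_{w\in V_j,\,w\succ v}\E[\omega(w)H_w].
\end{equation}
Note that $\sum_{w\in V_j,w\succ v}\E\omega(w)=\mathcal N$ for each $j>k$.

Fix $w\in V_j$ with $w\succ v$, and condition on all depths except those of $w$ and its descendants. Then $\omega(w)$ is a continuous function of $H_w$ alone, and
\[
\omega(w)=\psi_v^\iota\prod_{i=k+1}^jp_z(w|_i)=H_w\,\frac{\psi_v^{\iota-1}}{n^{j-k}}\prod_{i=k+1}^{j-1}\frac{\tau_{w|_i}}{1+(\tau_{w|_i}-1)\psi_{w|_i}}.
\]
The values of $\psi$ and $H$ at the ancestors of $w$ increase with $H_w$, and their values at the siblings of $w$ and of these ancestors are fixed. The two expressions therefore show that
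\begin{equation}\label{mono}
\omega(w)\text{ is non-decreasing and }\omega(w)/H_w\text{ is non-increasing in }H_w.
\end{equation}

\emph{Step 2: a bound for every level.} Under the same conditioning, apply Chebyshev's association inequality to $\omega(w)/H_w$ and $H_w$, with respect to the size-biased law of $H_w$. By \eqref{mono}, this gives $\E[\omega(w)H_w]\le\E[\omega(w)]\,\E[H_w^2]/\E[H_w]$. By \eqref{fprime} with $s=\phi_w$, we have $\E H_w^2=\epsilon_jm_{j-1}+\alpha_jm_j$. By \eqref{flow}, \eqref{ceiling} and $m_j\ge n^{-2\rho}$,
\[
\E H_w=m_{j-1}\ge\E[\psi_w\log(1/\psi_w)]\ge\tfrac12\delta\ell\,m_j.
\]
Therefore
\begin{equation}\label{step2}
I_j\le\Big(\epsilon_j+\frac2{\delta\ell}\Big)\mathcal N,\qquad k<j\le L.
\end{equation}

\emph{Step 3: an estimate for one family of siblings.} Let $x'L<j\le L$ and $\bar v\in V_{j-1}$. Write $\alpha=\alpha_{j-1}$ and $\alpha'=\alpha_j$. Both lie in $[1/2,1)$. Let $w$ denote a child of $\bar v$, and put
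\[
\Sigma=\sum_{w\in\ch(\bar v)}H_w=n\psi_{\bar v},\qquad\Xi_{\bar v}=\frac1\Sigma\sum_{w\in\ch(\bar v)}H_w^2\le1,\qquad M=\E\psi_w^{\alpha'}\ge n^{-2\rho}.
\]
By \eqref{orders} we can choose $A=A_n$ such that
\[
A/L\to\infty,\qquad A/\ell\to0,\qquad A\max_i|\alpha_i-\alpha_{i-1}|\to0.
\]
We claim that
\begin{equation}\label{claim}
\E[(\Sigma\wedge s)^\alpha\,\Xi_{\bar v}]\le\frac{80}A\,\E[(\Sigma\wedge s)^\alpha]\qquad\text{for all }s>0.
\end{equation}

We start from the tail bounds
\begin{equation}\label{tails}
\pp(H_w>t)\le Mt^{-\alpha'}\quad(t>0),\qquad\pp(H_w>t)\ge\tfrac14Mt^{-\alpha'}\quad(n^{-\delta}\le t\le\tfrac12).
\end{equation}
The first follows from $H_w\le\tau_w\psi_w$. For the second, $\tau_w\psi_w>2t$ implies $H_w>h(2t)\ge t$. This event has probability at least $(2t)^{-\alpha'}\E[\psi_w^{\alpha'};\psi_w\le n^{-\delta}]$, and the expectation is at least $M/2$ by \eqref{ceiling}.

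For $n^{-\delta}\le t\le1/2$, Markov's inequality and \eqref{small} give $n\pp(H_w>t)\le1$. Hence
\[
\pp(\Sigma>t)\ge\pp\big(\max_wH_w>t\big)\ge\tfrac12n\pp(H_w>t)\ge\tfrac18nMt^{-\alpha'}.
\]
Let $s_0=e^{-A}$. By the choice of $A$, we have $s_0^2\ge n^{-\delta}$, and $t^{\alpha-\alpha'}\to1$ uniformly on $[s_0^2,s_0]$. So
\begin{equation}\label{denom}
\E[(\Sigma\wedge s_0)^\alpha]\ge\frac{\alpha nM}8\int_{s_0^2}^{s_0}t^{\alpha-\alpha'}\frac{dt}t\ge\frac{nMA}{20}.
\end{equation}

If $s\ge s_0$, we use $\Sigma^{\alpha-1}\le H_w^{\alpha-1}$ and \eqref{tails} to get
\[
\E[(\Sigma\wedge s)^\alpha\Xi_{\bar v}]\le n\E H_w^{1+\alpha}\le2nM\int_0^1t^{\alpha-\alpha'}dt\le4nM.
\]
With \eqref{denom}, this gives \eqref{claim}.

If $s<s_0$, we use $\Xi_{\bar v}\le s_0+\sum_wH_w\mathbf 1\{H_w>s_0\}$. Since $\pp(H_w>t)\le M/t$ for $t\le1$, we have $\E[H_w;H_w>s_0]\le M(1+A)\le2MA$. Also $\Sigma\wedge s\ge(s/s_0)(\Sigma\wedge s_0)$, so \eqref{denom} gives $s^\alpha nMA\le20s_0^\alpha\E[(\Sigma\wedge s)^\alpha]$. Thus
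\[
\E[(\Sigma\wedge s)^\alpha\Xi_{\bar v}]\le s_0\E[(\Sigma\wedge s)^\alpha]+2s^\alpha nMA\le(s_0+40s_0^\alpha)\,\E[(\Sigma\wedge s)^\alpha].
\]
As $s_0+40s_0^\alpha\le41e^{-A/2}\le80/A$, this completes the proof of \eqref{claim}.

\emph{Step 4: a better bound for $j>x'L$.} For such $j$ we have $j-1>k$ and
\[
I_j=\sum_{\bar v\in V_{j-1},\,\bar v\succ v}\E[\omega(\bar v)\Xi_{\bar v}].
\]
Let $t>0$. Given the depths of the strict descendants of $\bar v$, the event $\{\tau_{\bar v}\phi_{\bar v}>t\}$ has probability $(1\wedge(\phi_{\bar v}/t))^\alpha$. This is at least $(nt)^{-\alpha}(\Sigma\wedge nt)^\alpha$, and at most twice as much when $\psi_{\bar v}\le1/2$. So \eqref{claim} gives
\[
\E\big[\Xi_{\bar v};\ \psi_{\bar v}\le\tfrac12,\ \tau_{\bar v}\phi_{\bar v}>t\big]\le\frac{160}A\,\pp(\tau_{\bar v}\phi_{\bar v}>t),\qquad t>0.
\]
Condition on all depths except those of $\bar v$ and its descendants. By \eqref{mono}, $\omega(\bar v)$ is then a continuous non-decreasing function of $\tau_{\bar v}\phi_{\bar v}$, and it vanishes at $0$. It is therefore a positive mixture of the indicators of $\{\tau_{\bar v}\phi_{\bar v}>t\}$, and
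\[
\E\big[\omega(\bar v)\Xi_{\bar v};\ \psi_{\bar v}\le\tfrac12\big]\le\frac{160}A\,\E\omega(\bar v).
\]
We sum over $\bar v$, and use \eqref{ceiling} on the event $\{\psi_{\bar v}>1/2\}$. This yields
\begin{equation}\label{step4}
I_j\le\frac{160}A\,\mathcal N+n^Le^{-\sqrt n/6}=o(1/L)\,\mathcal N.
\end{equation}

Inserting \eqref{step2} for $j\le x'L$ and \eqref{step4} for $j>x'L$ into \eqref{levels}, we get $\E[\psi_v^\iota\Delta_v]\le(R(x')-R(x)+o(1))\mathcal N$. If $r^*<1$, we conclude by letting $x'\downarrow r^*$.
\end{proof}

The last lemma of this subsection deals with the frozen levels. It holds for every $b\in[0,\infty]$.

\begin{lemma}\label{freeze}
For each $\eta>0$ there is a sequence $\delta_n\to0$ with the following property. Let $v\in V_k$ and $3\eta\ell/\log\ell\le j\le L-k$. Suppose that $v$ and its descendants other than the leaves are typical, and that $\psi_w(z)\ge n^{-\eta}$ for all descendants $w$ of $v$ in $V_{k+j}$. Then $\psi_v(z)\ge1-\delta_n$.
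\end{lemma}

\begin{proof}
We follow the minimum $s$ of $\psi$ over a level of the subtree of $v$, moving towards $v$. It never decreases. By \eqref{growth}, it is multiplied by at least $K/8\ge\sqrt\ell$ at each step while $s\le e^{-K}$. So it exceeds $e^{-K}$ after at most $\lceil2\eta\ell/\log\ell\rceil$ steps.

A typical vertex has at least $n/8$ children with $\tau_w>2$, and these satisfy $H_w\ge2s/(1+s)$. So each step replaces $s$ by at least $s+s(1-s)/16$. This multiplies $s/(1-s)$ by at least $(17-s)/(16-s)\ge17/16$. Therefore
\[
\phi_v\ge e^{-K}(17/16)^{\eta\ell/\log\ell-1},
\]
which diverges because $K=\ell/(\log\ell)^2$.
\end{proof}

\subsection{Proof of the convergence of the clock processes}

\begin{proof}[Proof of Theorem \ref{thmclock}]
In case (i) put $p=l-1$ and $k_i=i$. The function $\E[\Phi^\beta]$ is a finite mixture of unbounded Bernstein functions vanishing at $0$, in the sense that it takes finite values, so $Y_{l-1}$ is well defined. In case (ii) put $k_i=\lfloor x_iL\rfloor$, $x_{p+1}=r^*$, $Y_i=Z_{R(x_i),R(x_{i+1})}$ and $a_n(k)=1/m_{k-1}(1/c_n)$. These scales have the stated order by Lemma \ref{size}.

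In both cases let $\Upsilon_i$ be the Laplace exponent of $Y_i$, and $\bar\Upsilon_i=\Upsilon_i\circ\dots\circ\Upsilon_p$. These are increasing bijections of $(0,\infty)$. Almost surely,
\begin{equation}\label{unif}
\max_{v\in V_{k_i-1}}\big|a_n(k_i)\psi_v(\kappa/c_n)-\bar\Upsilon_i(\kappa)\big|\to0\qquad\text{for all }\kappa>0,\ i\le p.
\end{equation}
In case (ii) this is Proposition \ref{propjoint}. In case (i), \eqref{regular} gives $\sigma_n(k)^{-\alpha_k}\ge n^{1-\alpha_k}$ for $k<l$. So \eqref{unif} follows from Proposition \ref{propfix}, \eqref{critical}, a union bound over $v$, the Borel--Cantelli lemma and monotonicity in $\kappa$. We fix environments for which \eqref{unif} holds.

Let $0=t_0<t_1<\dots<t_d$ and $\kappa_1,\dots,\kappa_d>0$, and write $\nabla_rf=f(t_r)-f(t_{r-1})$. By Lemma \ref{exact}(i) and \eqref{unif},
\begin{equation}\label{fdd}
\Ee\Big[e^{-\sum_r\kappa_r\nabla_rS^\nn_{k_i}}\,\Big|\,\G_{k_i}\Big]=e^{-\sum_r(t_r-t_{r-1})\bar\Upsilon_i(\kappa_r)}+o(1),
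\end{equation}
uniformly in the conditioning. Likewise, for any bounded stopping time $T$ of $S^\nn_{k_i}$ and any $\eta>0$,
\[
\Ee\Big[1-e^{-(S^\nn_{k_i}(T+\eta)-S^\nn_{k_i}(T))}\Big]\le(\eta a_n(k_i)+1)\max_{v\in V_{k_i-1}}\psi_v(1/c_n)=\eta\bar\Upsilon_i(1)+o(1).
\]
So each $S^\nn_{k_i}$ is $J_1$-tight by Aldous's criterion \cite[Theorem 16.10]{Bil}. It remains to identify the joint finite dimensional limits.

For $i<p$, let $a_n(k_{i+1})N_i(t)$ be the number of $k_{i+1}$-sojourns contained in the first $\lfloor ta_n(k_i)\rfloor$ $k_i$-sojourns. Put $N_p=S^\nn_{k_p}$. Then $S^\nn_{k_i}=N_p\circ\dots\circ N_i$, and $N_1,\dots,N_i$ are $\G_{k_{i+1}}$-measurable for $i<p$. Conditioning first on $\G_{k_{i+1}}$, the left side of \eqref{fdd} equals
\[
\Ee\Big[e^{-(1+o(1))\sum_r\bar\Upsilon_{i+1}(\kappa_r)\nabla_rN_i}\,\Big|\,\G_{k_i}\Big],
\]
with a uniform $o(1)$. This $o(1)$ can be removed, since $\sup_{t\ge0}|e^{-(1+\eta)t}-e^{-t}|\to0$ as $\eta\to0$. The numbers $\lambda_r=\bar\Upsilon_{i+1}(\kappa_r)$ range over all of $(0,\infty)$, and we obtain
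\[
\Ee\Big[e^{-\sum_r\lambda_r\nabla_rN_i}\,\Big|\,\G_{k_i}\Big]=e^{-\sum_r(t_r-t_{r-1})\Upsilon_i(\lambda_r)}+o(1).
\]
For $i=p$ this is \eqref{fdd} itself. By successive conditioning, the finite dimensional distributions of $(N_1,\dots,N_p)$ converge to those of the independent processes $(Y_1,\dots,Y_p)$.

By Skorohod's representation we may assume almost sure convergence at all rational times. By monotonicity, $N_j(s_n)\to Y_j(s)$ whenever $s_n\to s$ and $Y_j$ is continuous at $s$. For fixed $t$, the time $Y_{j-1}\circ\dots\circ Y_i(t)$ is independent of $Y_j$, so it is almost surely a continuity point of $Y_j$. Hence all the compositions converge jointly at any finite set of times.
\end{proof}

\section{Convergence of the two-time correlation function}\label{sec3}

Put $F^n_k(t,s)=\Pi_k^\circ(tc_n,sc_n)$. By Lemma \ref{exact}(iii), its symbol is $Q_{\emptyset,k}(z/c_n,y/c_n)$. By \eqref{circ}, it is enough to study $F^n_k$.

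For fixed $L$ we invert the transform with an equicontinuity estimate. Contour integrals of the kind used here were applied to the one-level model by Bovier and Faggionato \cite{BF05}.

\begin{lemma}\label{equi}
For all branch sizes, all environments and all $t,s,t',s'>0$,
\begin{equation}\label{lip}
|\Pi_k^\circ(t,s)-\Pi_k^\circ(t',s')|\le3^L|\log(t/t')|+|\log(s/s')|.
\end{equation}
\end{lemma}

\begin{proof}
The recursion \eqref{recursion} consists of averages and of real M\"obius maps with positive determinant. So $H_w$ is a real rational function that maps the upper half-plane into itself. Such a function is the sum of an affine function and of simple real poles with negative residues. Since $H_w$ is bounded on $(0,\infty)$ and $H_w(0)=0$, it is a finite sum
\[
H_w(z)=\sum_i\frac{\nu_iz}{z+\lambda_i},\qquad\nu_i,\lambda_i>0.
\]
Thus $\Pp(T_w>s)=\sum_i\nu_ie^{-\lambda_is}$. By \eqref{renewal}, $\Pi_k^\circ(t,\cdot)$ is convex and non-increasing. It takes values in $[0,1]$, so $|\partial_s\Pi_k^\circ|\le1/s$.

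Let $|\arg z|=3\pi/4$. The argument of each $z/(z+\lambda_i)$, and hence of each $H_w(z)$, lies between $0$ and $\arg z$. Projecting on the bisector of this sector gives
\[
\Big|\sum_{w\in\ch(v)}H_w(z)\Big|\ge\cos(3\pi/8)\sum_{w\in\ch(v)}|H_w(z)|.
\]
As $\cos(3\pi/8)>1/3$, we get $\sum_{w\in\ch(v)}|p_z(w)|\le3$, and so $\sum_{\mu\in V_L}|\pi_z(\mu)|\le3^L$.

By reversibility, $\Pp(X(t)=\mu)$ is a finite linear combination of functions $e^{-\lambda t}$ with $\lambda\ge0$. Let $\mathcal C$ consist of the two rays $\arg z=\pm3\pi/4$, oriented upwards. Lemma \ref{exact}(ii) and the residue theorem give
\[
\partial_t\Pp(X(t)=\mu)=\frac1{2\pi i}\int_{\mathcal C}e^{zt}\pi_z(\mu)\,dz.
\]
Consequently
\[
\sum_\mu|\partial_t\Pp(X(t)=\mu)|\le\frac{3^L}\pi\int_0^\infty e^{-rt/\sqrt2}dr\le\frac{3^L}t.
\]
By the Markov property at time $t$, this implies $|\partial_t\Pi_k^\circ|\le3^L/t$.
\end{proof}

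\begin{proof}[Proof of Theorem \ref{thmfix}]
Let $\mathcal K$ be the set of functions from $(0,\infty)^2$ to $[0,1]$ that satisfy the bound \eqref{lip}. It is compact for locally uniform convergence, and it contains every $F^n_k$. Send $F\in\mathcal K$ to the values of its symbol at pairs of distinct positive rationals. This map is continuous and injective, so it is a homeomorphism onto a compact subset of $\mathbb R^{\mathbb N}$.

By Proposition \ref{propfix} with $j=1$, the images of $(F^n_k)_{k\le L}$ converge in law. Hence $(F^n_k)_{k\le L}$ converges in law to an element of $\mathcal K^L$ with symbols $(Q_{1,k})_{k\le L}$. If $\sigma_1=0$, these symbols are deterministic by \eqref{rec0}. If $\sigma_n(1)^{\alpha_1}\log n\to0$, the exceptional probabilities in Proposition \ref{propfix} are summable. The images then converge almost surely, and so do the $F_k^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
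If $Q_{j,k}$ is deterministic, then $Q_{1,k}=Q_{j,k}$, because \eqref{rec0} and \eqref{rec1} take weighted averages. In (i), backward induction shows that $\Psi_k(z)=\Psi_k(1)z^{\bar\alpha_k}$. So $Q_{1,k}=Q_{k,k}=(y/z)^{\bar\alpha_k}$. Part (ii) follows from \eqref{regular}. In (iii), $\Psi_k$ is linear for $k>l$, so $Q_{1,k}=y/z$ and $F_k=0$. For $k<l$, and for $k=l=1$, the symbol $Q_{1,k}=Q_{k,k}$ is read from \eqref{critical}. For $k=l\ge2$ we have $Q_{1,l}=Q_{l-1,l}$, which is given by \eqref{rec0} and \eqref{critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmjoint}]
The bound \eqref{lip} is not uniform in $L$, so we invert by monotonicity. Let $F^n$ be $[0,1]$-valued functions such that $F^n(t,s)$ does not increase when the interval $(t,t+s]$ is enlarged. Suppose that their symbols converge to the symbol of a bounded continuous $F$. By uniqueness of Laplace transforms, $F^n\to F$ in the weak-$*$ topology of $L^\infty$. Now $F^n(t,s)$ lies between the averages of $F^n$ over two small open sets near $(t,s)$, one made of larger intervals and one of smaller intervals. Hence $F^n\to F$ pointwise. This argument applies both to $F_k^n$ and to $\E F^n_k$.

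We also need a bound for the frozen levels. The first $k$-sojourn takes place at a uniform vertex of $V_k$. Markov's inequality, Lemma \ref{exact}(i) and $H_v\ge\psi_v$ give
\begin{equation}\label{frozen}
1-\Pi_k(c_n,\theta c_n)\le\Pp\big(S_k(1)\le(1+\theta)c_n\big)\le\frac{e^{1+\theta}}{n^k}\sum_{v\in V_k}\big(1-\psi_v(1/c_n)\big).
\end{equation}

(i) We work on the almost sure event on which Proposition \ref{propjoint} holds and $\Omega_n$ occurs for all large $n$. Let $k/L\to x$.

If $r_*<x<r^*$, then $\psi_v(y/c_n)/\psi_v(z/c_n)\to(y/z)^{\alpha(x)}$ uniformly in $v\in V_{k-1}$. The symbol of $F^n_k$ is a weighted average of these ratios. Hence $F^n_k(t,s)\to\Asl_{\alpha(x)}(t/(t+s))$.

If $x\ge r^*$, take $x_1\in(r_*,r^*)$. Then $\Pi_k\le\Pi_{\lfloor x_1L\rfloor}$ for large $n$. As $x_1\uparrow r^*$ we have $\alpha(x_1)\to1$ and $\Asl_{\alpha(x_1)}(1/(1+\theta))\to0$. So $\Pi_k(c_n,\theta c_n)\to0$.

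If $x<r_*$, then $b>0$ and $u(r_*)=0$. Put $\eta=b(r_*-x)/4$ and $j=\lfloor r_*L\rfloor-k$, so that $j\sim4\eta\ell/\log\ell$. By Lemma \ref{size}, $\psi_w(1/c_n)\ge n^{-\eta}$ for all $w\in V_{k+j}$. Lemma \ref{freeze} applies to every $v\in V_k$, and \eqref{frozen} gives $\Pi_k(c_n,\theta c_n)\to1$.

Since $C_L=\int_0^1q'(x)\Pi_{\lceil xL\rceil}\,dx$, formula \eqref{main} follows by dominated convergence.

(ii) Here $r^*=0$ and $u(0)\ge1$. Lemma \ref{key} with $v=\emptyset$ and $\iota=0$ gives $\E\Delta_\emptyset\to0$ along every admissible sequence. Integrating in $\log z$, we find that $\psi_\emptyset(y/c_n)/\psi_\emptyset(z/c_n)\to y/z$ in probability. These ratios are bounded, so the symbol of $\E F^n_1$ tends to $y/z$, which is the symbol of the zero function. Thus $\E\Pi_1(c_n,\theta c_n)\to0$. As $C_L\le\Pi_1$, the claim follows.

(iii) Let $j=\lceil6\rho\ell/\log\ell\rceil$ and $k=L-j$. Since $b=\infty$, we have $j=o(L)$. Call $v\in V_k$ bad if its subtree contains a vertex, other than a leaf, that is not typical. By \eqref{typical}, this has probability at most $n^je^{-\ell^3/25}\le n^{-3}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely the proportion of bad vertices in $V_k$ is at most $1/n$ for large $n$. At the leaves $\psi_\mu(1/c_n)\ge n^{-2\rho}$, so Lemma \ref{freeze} with $\eta=2\rho$ applies to all the other vertices of $V_k$. By \eqref{frozen}, $\Pi_k(c_n,\theta c_n)\to1$. Finally $C_L\ge q(k/L)\Pi_k$ and $q(k/L)\to1$.
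\end{proof}

\end{document}
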